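\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{C^{\infty}_c}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\CP}{\widehat{\mathrm{CC}}}

\title{A fixed point formula for the equivariant index of hypoelliptic operators}
\author{Claude}
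\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a discrete group $G$ act on a foliated manifold, preserving the foliation. Perrot and Rodsphon computed the unit component of the cyclic index class of Heisenberg pseudodifferential operators with shifts by $G$. We compute the component at every element of finite order. For faithful real-analytic actions on connected manifolds we prove that all the remaining components vanish, however degenerate the fixed point sets are. This determines the whole index class, and the Chern--Connes character of the Connes--Moscovici signature operator without any freeness hypothesis. A smooth action on the plane shows that analyticity cannot be dropped.
\end{abstract}

\maketitle

\noindent\textsc{Keywords.} Cyclic cohomology, Index theory, Fixed points, Foliations.

\noindent\textsc{MSC.} 19D55, 19K56, 58J20, 58J42.

\section{Introduction}

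Let $(M,V)$ be a foliated manifold, possibly non-compact, and let $G$ be a discrete group acting by diffeomorphisms which preserve $V$. Write $X=S^*_HM$ for the Heisenberg cosphere bundle. The index theory of operators $\sum_h P_hU_h$, where the $P_h$ are Heisenberg pseudodifferential operators and the $U_h$ are shifts, is governed by the extension
\begin{equation}\label{ext}
0\to\Psi^{-1}_{H,c}(M)\rtimes G\to\Psi^{0}_{H,c}(M)\rtimes G\to \cc(X)\rtimes G\to 0 .
\end{equation}
In sufficiently negative order, the operator trace is a sum over conjugacy classes:
\[
\Tr=\sum_{[g]}\Tr_{[g]},\qquad \Tr_{[g]}\Big(\sum_h P_hU_h\Big)=\sum_{h\in[g]}\Tr(P_hU_h).
\]
Excision turns these traces into classes in $\HP^1(\cc(X)\rtimes G)$. The main theorem of Perrot and Rodsphon \cite{PR} is the equality $\partial[\Tr_{[1]}]=\Phi(\Td(TM\otimes\C))$, where $\Phi$ is Connes' characteristic map. The Fredholm index, however, is the pairing with the full class $\partial[\Tr]$, and the two classes differ in general when there are fixed points. This is why their solution of the transverse index problem of Connes and Moscovici \cite{CM1,CM2} assumes a free action. Our subject is the full class.

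Let $g$ have finite order. Denote by $Z_g$ its centralizer and by $\nu_g$ the normal bundle of $M^g$. The class
\[
\Td_g(M)=\frac{\Td(TM^g\otimes\C)}{\ch_g\big(\lambda_{-1}(\nu_g\otimes\C)\big)}\ \in H^{\mathrm{ev}}(EZ_g\times_{Z_g}X^g)
\]
is sent into periodic cyclic cohomology by an injective characteristic map $\Phi_g$, recalled in Section \ref{sequiv}.

\begin{thm}\label{A}
For every smooth action of $G$ on $(M,V)$ and every $g\in G$ of finite order,
\[ \partial[\Tr_{[g]}]=\Phi_g(\Td_g(M)). \]
\end{thm}

This class is non-zero as soon as $M^g$ has a component of positive dimension. An element of infinite order is harder to handle. Its fixed point set may be singular, its eigenvalues may vary along that set, and its centralizer may have infinite cohomological dimension. The next theorem makes no assumption on any of these.

\begin{thm}\label{B}
Let $G$ be any group of real-analytic diffeomorphisms of a connected manifold $W$, and let $Y$ be a smooth $G$-manifold with a smooth equivariant map to $W$. Then
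\[\HP^\bullet(\cc(Y)\rtimes G)_{[g]}=0\quad\text{for every $g$ of infinite order.}\]
If $M$ admits such a map to $W$, for instance if $M=W$, then
\begin{equation}\label{full}
\partial[\Tr]=\sum_{[g]\ \mathrm{of\ finite\ order}}\Phi_g(\Td_g(M))\qquad\text{in }\HP^1(\cc(X)\rtimes G).
\end{equation}
\end{thm}

One would like \eqref{full} to hold for all smooth actions. It does not, but its numerical consequence survives.

\begin{thm}\label{Cthm}
\textup{(a)} There is a torsion-free group of smooth diffeomorphisms of $\R^2$ containing an element $z\neq1$ with $\partial[\Tr_{[z]}]\neq0$. For this group \eqref{full} is false.

\textup{(b)} Let $M$ be closed, and let $P$ be a square matrix over $\Psi^0_H(M)\rtimes G$ whose symbol $\sigma$ is invertible over $C^\infty(X)\rtimes G$. Suppose that the action is as in Theorem \ref{B}, or that it is merely smooth and $G$ satisfies the $\ell^1$-Bass conjecture. Then
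\[ \mathrm{index}\,P=\sum_{[g]\ \mathrm{of\ finite\ order}}\langle\Phi_g(\Td_g(M)),\ch\,\sigma\rangle . \]
\end{thm}

A recent preprint \cite{OA} gives a proof of the $\ell^1$-Bass conjecture for all discrete groups. Granting it, (b) holds for every smooth action. Nothing else here depends on that preprint. We do not obtain a formula for the infinite order components of $\partial[\Tr]$ for general smooth actions.

\medskip

We now compare with earlier work. Index formulas with shifts are known for isometric actions \cite{NSS} and for a single diffeomorphism (see \cite{SS}). Ponge and Wang \cite{PW} treat Dirac operators and conformal groups, and Gorokhovsky and van Erp \cite{GE} treat compact groups on contact manifolds. The algebraic index theorem for crossed products is in \cite{GKN}. For general actions, Perrot \cite{Pe} expresses localized index classes as residues, under a non-degeneracy condition on the fixed points. Savin and Schrohe \cite{SSc} identify the localized indices at torsion elements with algebraic indices, and show that the others vanish for virtually abelian groups. Fixed point contributions are also the subject of \cite{AbS}, which we were unable to consult. The cyclic homology of crossed products is described in \cite{Bu,FT,N1,GJ,BN,Po}; at elements of infinite order, its geometric description in \cite{Po} requires a clean fixed point set.

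The proof of Theorem \ref{A} does not use the algebraic JLO formula of \cite{PR}. We know in advance that $\partial[\Tr_{[g]}]$ lies in the range of $\Phi_g$, and we identify its preimage by testing it on flat families, where the Atiyah--Singer theorem applies. Testing on geometric cycles is an idea of Connes \cite{C2}; see also \cite{CM2,N2}. For Theorem \ref{B} we use the fact, due to Burghelea and Nistor \cite{Bu,N1}, that the periodicity operator at $g$ is multiplication by the Euler class of $Z_g\to Z_g/\langle g\rangle$. Nilpotence of this class is a classical route to the Bass conjecture \cite{Ec}, and it fails for some groups. Our main new point is that, for an analytic action, the class is always nilpotent \emph{on the fixed point set}, with an exponent depending only on the dimension. We derive this from Bott's vanishing argument \cite{Bo}.

\medskip

Finally we return to the transverse index problem. Let $M$ be the bundle of Riemannian metrics over $W$, and let $(H,F)$ be the odd Fredholm module over $\cc(M)\rtimes G$ defined by the hypoelliptic signature operator, as in \cite[\S8]{PR}. Let $E_+\to X$ be the positive eigenbundle of the symbol of $F$, and let $\pi_!$ denote integration along the fibres of $X^g\to M^g$.

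\begin{thm}\label{D}
Let $G$ be any group of orientation-preserving real-analytic diffeomorphisms of a connected oriented manifold $W$. Then
\[ \ch(H,F)=\sum_{[g]\ \mathrm{of\ finite\ order}}\Phi_g\big(\pi_!(\Td_g(M)\cup\ch_g(E_+))\big)\ \in\HP^1(\cc(M)\rtimes G). \]
For smooth actions, each summand is still the $[g]$-component of $\ch(H,F)$, and the whole formula holds if no element of infinite order fixes a point of $M$.
\end{thm}

In particular, for torsion-free groups of analytic diffeomorphisms the formula of \cite{PR} is correct without the freeness hypothesis.

\medskip

\emph{Organization of the paper.} Sections \ref{sloc} and \ref{sequiv} set up the localized index classes and the characteristic maps. Theorems \ref{A}, \ref{B}, \ref{Cthm} and \ref{D} are then proved in Sections \ref{sfin}, \ref{sinf}, \ref{ssmooth} and \ref{sCM} respectively.

\section*{General notations}

\subsection*{Differential geometry}
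Manifolds are second countable. Groups act on the left, and $U_gf=f\circ g^{-1}$. The bundle $\pi:X\to M$ consists of the Heisenberg rays in $V^*\oplus(TM/V)^*$. If $g$ has finite order, $X^g$ is the analogous bundle over $M^g$. Its components of different dimensions are treated separately, and are oriented so that the Atiyah--Singer formula carries no sign. Equivariant sheaf cohomology is written $H^\bullet_Z(Y,\mathcal F)$, with coefficients $\C$ by default. The sheaf of complex smooth functions is $\OO$. Characteristic classes include the usual factors $2\pi i$.

\subsection*{Cyclic (co)homology}
For an algebra $A$ with unitalization $A^+$, let $\CC(A)$ be the kernel of the map from the normalized $(b,B)$-complex of $A^+$ to that of $\C$, and let $\CP(A)=\prod_q\CC_q(A)$. The periodicity operator is $S$. Tensor products are completed inductive tensor products and cochains are continuous. Our formulas for index classes remain true after continuity is forgotten. On $\cc(Y)$, the Hochschild--Kostant--Rosenberg map is
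\[ \epsilon(a_0\otimes\dots\otimes a_q)=\tfrac1{q!}\,a_0\,da_1\cdots da_q . \]

\section{Localized index classes}\label{sloc}

\subsection{Excision}
Let $E$ be an equivariant vector bundle on $M$, and let $Y$ be a $G$-manifold. Pull back the Heisenberg symbol extension along a continuous equivariant homomorphism $\cc(Y)\to\cc(X,\End\,\pi^*E)$. We call the result
\[ 0\to\Psi^{-1}_{H,c}(M,E)\to\E\to\cc(Y)\to0 \]
an \emph{index extension over $Y$}. The case $Y=X$, $E=\C$ gives \eqref{ext}. Put $\A=\cc(Y)\rtimes G$.

Fix $r$ so large that $I=\Psi^{-r}_{H,c}(M,E)$ consists of trace class operators, and set $\Sigma=\E/I$. The quotient maps have continuous linear sections, and $\Sigma\rtimes G\to\A$ has nilpotent kernel. By Goodwillie's theorem \cite{Go,Me} it induces an isomorphism on $\HP^\bullet$. If $\Tr'$ is a continuous linear extension of $\Tr$ from $I\rtimes G$ to $\E\rtimes G$, then $b\Tr'$ descends to $\Sigma\rtimes G$ and represents $\partial[\Tr]$. The same recipe defines $\partial[\Tr_{[g]}]$.

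The cyclic complex splits according to the conjugacy class of the product of the group elements. Thus $\HC^m(\A)=\prod_{[g]}\HC^m(\A)_{[g]}$, and $\partial[\Tr_{[g]}]$ is the $[g]$-component of $\partial[\Tr]$. The limit $\HP^\bullet=\varinjlim_S\HC^\bullet$ does not commute with products, so we shall need bounds that are uniform in $g$.

\subsection{Crossed products}
Fix $g$ and write $Z=Z_g$, $\Gamma=\langle g\rangle$, $N=Z/\Gamma$. For a $G$-algebra $A$, let $\CC(A,g)$ be the twisted complex, whose last face is $g^{-1}(a_q)a_0\otimes a_1\otimes\dots\otimes a_{q-1}$. It is a $Z$-equivariant parachain complex: $b^2=B^2=0$ and $bB+Bb=1-g^{-1}$.

We use the following results of \cite{Bu,N1,GJ}, in the explicit form given in \cite{Po}, which covers locally convex algebras. The equivalences are natural in $A$ and commute with $S$. For non-unital $A$ one applies them to the pair $A^+\to\C$; in the presence of local units this computes the cyclic theory of $A\rtimes G$.

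\begin{itemize}
\item[(F1)] The $[g]$-summand of the cyclic complex of $A\rtimes G$ is equivalent to that of a mixed complex $\mathrm{Tot}(\C[Z^{\bullet+1}]\otimes_ZL)$ with $L=\CC(A,g)$. This mixed complex is defined functorially for all parachain complexes $L$ as above. Its Hochschild differential is the sum of the bar differential and of $b$.
\item[(F2)] If $g$ has finite order, the summand is equivalent to the group homology complex of $Z$ with coefficients in the cyclic complex of the mixed complex $\CC(A,g)_\Gamma$. In degree zero the equivalence is induced by $a\mapsto aU_g$.
\item[(F3)] Let $g$ have infinite order, and let $e\in H^2(N,\Z)$ be the Euler class of $\Gamma\to Z\to N$. If $L$ is an $N$-module placed in a single degree, the cyclic homology in (F1) is $H_\bullet(N,L)$, up to a shift, and $S=\pm\, e\,\cap$. The dual statement holds for $\Hom_Z(\C[Z^{\bullet+1}],L)$ and $H^\bullet(N,L)$.
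\end{itemize}

\section{Equivariant cohomology}\label{sequiv}

\subsection{Bott's vanishing argument}

\begin{lem}\label{bott}
Let $\Lambda\to\K^\bullet$ be a resolution of a constant sheaf of rings on $Y$ by an equivariant sheaf of differential graded algebras, with $\K^p=0$ for $p>m$. Then any product of $m+1$ elements of the kernel of $H^\bullet_Z(Y,\Lambda)\to H_Z^\bullet(Y,\K^0)$ is zero.
\end{lem}

\begin{proof}
The kernel comes from the hypercohomology of the ideal $\K^{\geq1}$, and the $(m+1)$-st power of this ideal is zero.
\end{proof}

For the de Rham complex of an $m$-manifold, the kernel contains the positive degree Chern classes of all equivariant bundles. Indeed, the equivariant curvature on $EZ\times Y$ has only components of bidegrees $(1,1)$ and $(0,2)$; see \cite[\S6.1]{PR}. Consequently $\Td_g(M)$ and $\ch_g(E_+)$ have bounded degree, uniformly in $g$.

\subsection{Characteristic maps}
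Let $g$ have finite order. Restriction to $Y^g$ followed by $\epsilon$ is a quasi-isomorphism
\[ \CC(\cc(Y),g)_\Gamma\to(\Omega_c^\bullet(Y^g),0,d), \]
and so is its transpose \cite{BN}. Let $\Omega'_q$ be the space of $q$-dimensional currents on $Y^g$, placed in degree $-q$. Then (F2) gives
\begin{equation}\label{weights}
\HC^m(\A)_{[g]}=\bigoplus_{w\geq0}H^{m-2w}(Z,\Omega'_{\leq w}),
\end{equation}
and $S$ is induced by the inclusions $\Omega'_{\leq w}\subset\Omega'_{\leq w+1}$. Currents resolve the complex orientation sheaf $\mathfrak o$. In the limit we therefore get an isomorphism
\[ \Phi_g:\ \bigoplus_jH^j_Z(Y^g,\mathfrak o)\longrightarrow\HP^\bullet(\A)_{[g]}, \]
under which $H^j$ has the parity of $j-\dim Y^g$. On the odd part we normalize $\Phi_g$ by the factor $(2\pi i)^{(j-\dim Y^g-1)/2}$. For $g=1$ this is Connes' map.

The truncations in \eqref{weights} are trivial for $w\geq\dim Y$, so $S^{\dim Y}$ kills the kernel of $\HC^m(\A)_{[g]}\to\HP^m(\A)_{[g]}$. Now let $\alpha_g$ be classes of uniformly bounded degree, one for each torsion conjugacy class, with $\Phi_g(\alpha_g)$ odd. All the $\Phi_g(\alpha_g)$ can be represented in a single group $\HC^m(\A)$. The resulting element of the product defines $\sum\Phi_g(\alpha_g)\in\HP^1(\A)$, independently of choices.

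\begin{lem}\label{sum}
Suppose that $\partial[\Tr_{[g]}]=\Phi_g(\alpha_g)$ for all $g$ of finite order. Suppose also that a single power of $S$ kills $\HC^\bullet(\A)_{[g]}$ for all $g$ of infinite order. Then $\partial[\Tr]=\sum\Phi_g(\alpha_g)$.
\end{lem}

\begin{proof}
Represent the difference in some $\HC^m(\A)$. All its components are killed by one power of $S$.
\end{proof}

\section{Elements of finite order}\label{sfin}

Let $g$ have finite order, and let $\widetilde\B\to\B$ be a principal $Z$-bundle over a manifold. For a $Z$-space $Y$ put $Y_\B=\widetilde\B\times_ZY$. For a $Z$-algebra $A$, let $A_\B$ be the algebra of compactly supported smooth sections of the associated flat bundle. Since $\Gamma$ is central in $Z$, it acts fibrewise on both. For a complex $L$ of $Z$-modules, $\Omega_c(\B,L)$ is the total de Rham complex with values in the flat bundle. For $L=\CP(A)$ we take the product over the cyclic degree.

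\subsection{The cyclic complex of a flat family}

\begin{lem}\label{kappa}
There is a chain map $\kappa:\CP(A_\B)\to\Omega_c(\B,\CP(A))$, natural in $A$, with the following properties.

\textup{(a)} If $t$ is an invariant continuous trace on $A$, then $t\circ\kappa$ is homotopic to
\[ J(a_0\otimes\dots\otimes a_q)=\tfrac1{q!}\,t(a_0\,d_\B a_1\cdots d_\B a_q). \]

\textup{(b)} If $A=\cc(Y)$, then $\epsilon_Y\circ\kappa$ and $\epsilon_{Y_\B}$ induce the same map on homology.
\end{lem}

\begin{proof}
Work over a trivializing open set $U$, with the unital algebras $C^\infty(U)$ and $A^+$, and set $t(1)=0$. The sum $\mathrm{Sh}=\mathrm{sh}+\mathrm{sh}'$ of the shuffle and cyclic shuffle maps goes from the tensor product of their periodic complexes to the periodic complex of their tensor product \cite[\S4.3]{Lo}. By the cyclic Eilenberg--Zilber theorem (see \cite[\S1]{Po}) it has a homotopy inverse $\mathrm{AW}$. In each degree, $\mathrm{AW}$ and the homotopies are universal expressions in products, permutations and insertions of units.

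Put $\kappa=(\epsilon_U\otimes1)\circ\mathrm{AW}$. This map is local in $U$ and natural in $A$, so it glues over $\B$. So do the homotopies obtained below.

We have $J\circ\mathrm{Sh}=\epsilon_U\otimes t$. Indeed, apart from the shuffles with a chain of degree zero over $A^+$, every term differentiates a constant entry $1\otimes a$. Hence $J\simeq J\circ\mathrm{Sh}\circ\mathrm{AW}=t\circ\kappa$, which is (a).

For (b), the map $\epsilon\circ\mathrm{sh}$ is the exterior product $\alpha\wedge\beta$ of the forms associated with the two factors. In bidegree $(p,q)$, the map $\epsilon\circ\mathrm{sh}'$ is a constant multiple of $d\alpha\wedge d\beta$. Therefore $\epsilon_{Y_\B}\simeq(1+\Theta)\circ\epsilon_Y\circ\kappa$, where $\Theta$ is a multiple of $d_\B d_Y$ in each bidegree. A closed form satisfies $d_Y\omega_{p,q}=-d_\B\omega_{p-1,q+1}$, so $\Theta$ vanishes on it.
\end{proof}

\subsection{Comparison with the index of families}
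An index extension over $Y$ gives a family index $\Ind:K^1_\Gamma(Y_\B)\to K^0_\Gamma(\B)$, in compactly supported $K$-theory. For $\beta\in H^\bullet_Z(Y^g,\mathfrak o)$, let $\beta_\B$ be its pullback to $Y^g_\B$.

\begin{prop}\label{compare}
There is a unique $\beta$ with $\Phi_g(\beta)$ odd such that, for all $\widetilde\B\to\B$ and all $u\in K^1_\Gamma(Y_\B)$,
\begin{equation}\label{test}
\ch_g(\Ind\,u)=\int_{Y^g_\B/\B}\ch_g(u)\cup\beta_\B\qquad\text{in }H^{\mathrm{ev}}_c(\B).
\end{equation}
It satisfies $\Phi_g(\beta)=\partial[\Tr_{[g]}]$.
\end{prop}

\begin{proof}
Define $\beta$ by $\Phi_g(\beta)=\partial[\Tr_{[g]}]$. We prove \eqref{test} in three steps, and then uniqueness.

\emph{Step 1: pulling back cochains.} Choose a locally finite equivariant partition of unity $(\chi_z)_{z\in Z}$ on $\widetilde\B$. To a homogeneous group cochain $\psi$ with values in the dual of a complex $L$, associate
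\[ \psi_\B=\sum\psi(z_0,\dots,z_p)\,\chi_{z_0}\,d\chi_{z_1}\cdots d\chi_{z_p}\ :\ \Omega_c(\B,L)\to\Omega_c(\B). \]
This is the usual de Rham realization of group cochains. It is natural in $L$ and compatible with differentials. Take $L=\Omega_c(Y^g)$ and a cocycle with values in smooth twisted forms which represents $\beta$. Then $\psi_\B$ is integration along the fibres against a form representing $\beta_\B$.

For any $Z$-algebra $A$, consider the map $\CC(A\rtimes\Gamma)\to\CC(A,g)_\Gamma$ given by
\[ a_0U_{c_0}\otimes\dots\otimes a_qU_{c_q}\mapsto a_0\otimes c_0(a_1)\otimes\dots\otimes c_0\cdots c_{q-1}(a_q) \]
if $c_0\cdots c_q=g$, and by zero otherwise. It is a natural equivariant map of mixed complexes. Through it we regard twisted cochains on $A$ as cochains on $A\rtimes\Gamma$, and we apply Lemma \ref{kappa} to $A\rtimes\Gamma$.

Let $t(a)=\Tr(aU_g)$ on $I$, and let $t'$ be a continuous $\Gamma$-invariant extension of $t$ to $\E$. Let $D$ be the total differential, which includes the group coboundary. Then $Dt'$ descends to $\Sigma$. By the naturality of (F2), it is the cocycle corresponding to $\partial[\Tr_{[g]}]$. Hence it is cohomologous to the pullback to $\Sigma$ of the normalized cocycle of $\beta$.

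Represent $u$ by an invertible matrix over $(\cc(Y_\B)\rtimes\Gamma)^+$. As the kernel is nilpotent, it lifts to an invertible matrix $\tilde u$ over $(\Sigma_\B\rtimes\Gamma)^+$. We compute the class
\[ \omega=(Dt')_\B\,\kappa(\ch\,\tilde u)\in H_c^\bullet(\B) \]
in two ways.

\emph{Step 2: the symbol side.} Replace $Dt'$ by the cocycle of $\beta$. Restriction to $Y^g$ maps $\cc(Y)\rtimes\Gamma$ to the commutative algebra $\cc(Y^g)\otimes\C\Gamma$. The twisted map $\epsilon$ is the Fourier coefficient at $g$ of the ordinary maps $\epsilon$ attached to the characters of $\Gamma$. By Lemma \ref{kappa}(b), $\epsilon\kappa(\ch\,u)$ thus represents $|\Gamma|^{-1}\ch_g(u)$, with the part of degree $2k-1$ multiplied by $(2\pi i)^k$. Taking the normalization of $\Phi_g$ into account, the part of degree $2l$ of $\omega$ is $|\Gamma|^{-1}(2\pi i)^l$ times that of the right side of \eqref{test}.

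\emph{Step 3: the operator side.} Lift $\ch\,\tilde u$ to a chain $c$ over $\E_\B\rtimes\Gamma$. Then $\omega$ is the class of $t'_\B\kappa((b+B)c)$. The cycle $(b+B)c$ lies in the relative complex
\[ \ker\big(\CP(\E_\B\rtimes\Gamma)\to\CP(\Sigma_\B\rtimes\Gamma)\big), \]
on which $t'_\B\kappa$ is a chain map. The Chern character commutes with boundary maps \cite{N2}. So this cycle is homologous, in the relative complex, to $\ch(p)-\ch(p_0)$, where $[p]-[p_0]\in K_0(I_\B\rtimes\Gamma)$ is the index of $\tilde u$ and $p_0$ is constant.

On $I$ we have $t'_\B=t$, because $t$ is $Z$-invariant. Lemma \ref{kappa}(a) gives
\[ \omega=t(p-p_0)+\sum_{l\geq1}\frac{(-1)^l}{l!}\,t\big(p\,(d_\B p)^{2l}\big). \]
This is the Chern--Weil form of the index bundle. Indeed, approximation and holomorphic functional calculus reduce us to the case where $p-p_0$ acts in an invariant subbundle of finite rank. The formula is then the usual one, for the connection obtained by compressing $d_\B$. As in Step 2, the part of degree $2l$ is $|\Gamma|^{-1}(2\pi i)^l$ times that of $\ch_g(\Ind\,u)$. This proves \eqref{test}.

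\emph{Uniqueness.} By Segal's localization theorem \cite{Se}, the map $\ch_g:K^1_\Gamma(Y_\B)\otimes\C\to H_c^{\mathrm{odd}}(Y^g_\B)$ is onto. If $\B$ is oriented and even-dimensional, Poincar\'e duality shows that \eqref{test} determines $\beta_\B$. Every finite subcomplex of $BZ$ is homotopy equivalent to such a $\B$, namely an open subset of some $\R^{2d}$. Every homology class of $EZ\times_ZY^g$ is carried over a finite subcomplex. Since the coefficients form a field, the classes $\beta_\B$ determine $\beta$.
\end{proof}

\subsection{Families of Heisenberg operators}
Let $T^*_\B$ be the vertical cotangent bundle of $M_\B\to\B$. We recall the Atiyah--Singer theorem for families with a fibrewise action of a finite group (\cite{AS}; see also \cite{LM}). The index of a symbol class $x\in K^0_\Gamma(T^*_\B)$ satisfies
\begin{equation}\label{ASf}
\ch_g(\mathrm{ind}\,x)=\int_{(T^*_\B)^g/\B}\ch_g(x)\cup\Td_g(M)_\B .
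\end{equation}
The class $x$ has compact support, so by excision the embedding proof needs no compactness of the base or the fibres.

\begin{prop}\label{family}
For the Heisenberg symbol extension, \eqref{test} holds with $Y=X$ and $\beta=\Td_g(M)$.
\end{prop}

\begin{proof}
We reduce to \eqref{ASf} by tangent groupoids, as van Erp does for a single operator \cite{vE}. Let $\Delta=\{0\leq s\leq t\leq1\}$, and take foliated coordinates $x=(x',x'')$ with $x''$ transverse. For $s>0$, parametrize $M\times M$ near the diagonal by
\[ (x,\xi)\mapsto\big(x,\ x+(s\xi',st\xi'')\big). \]
A foliated change of coordinates has the form $(\varphi'(x',x''),\varphi''(x''))$. By Taylor's formula the transition maps extend smoothly to $s=0$, where they are
\[ (\xi',\xi'')\mapsto(\partial'\varphi'\,\xi'+t\,\partial''\varphi'\,\xi'',\ \partial''\varphi''\,\xi''). \]
We obtain a field of amenable groupoids over $\Delta$. For $s>0$ its fibre is the pair groupoid. For $s=0$ it is a vector bundle $T_t$, with $T_1=TM$ and $T_0=V\oplus TM/V$. The construction is natural, so it gives a $\Gamma$-equivariant field over $\B\times\Delta$.

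The region $s>0$ of $\Delta$ is a product with a half-open interval. Hence restriction to $s=0$ is an isomorphism in equivariant $K$-theory, and so is further restriction to any $t$. The same holds over each of the edges $t=1$ and $s=t$. Evaluation at $(1,1)$ therefore gives one index map, which can be computed along either edge.

Along $t=1$ we have Connes' tangent groupoid, and this map is $\mathrm{ind}$ \cite[II.5]{C2}. Along $s=t$ we have the Heisenberg tangent groupoid. Heisenberg operators of order zero extend to multipliers of its $C^*$-algebra \cite{vEY}; locally their symbols are $a(x,s\eta',s^2\eta'')$. They give an extension of $C_0(X_\B\times[0,1])$ by that algebra. At $s=1$ this is the symbol extension. At $s=0$ it is the extension defined by the radial compactification of $(T^*_0)_\B$, whose boundary map we call $\delta$.

By naturality of boundary maps, $\Ind\,u=\mathrm{ind}(\delta u)$, where $(T_0^*)_\B$ is identified with $T^*_\B$ by a $\Gamma$-invariant splitting. Formula \eqref{ASf} and Stokes' theorem finish the proof.
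\end{proof}

Propositions \ref{compare} and \ref{family} together prove Theorem \ref{A}.

\section{Elements of infinite order}\label{sinf}

In this section $g$ has infinite order. We also write $e$ for the image of the Euler class in the $N$-equivariant cohomology of any space on which $N$ acts.

\subsection{Reduction to the fixed point set}

\begin{prop}\label{reduce}
Let $Y\to W$ be an equivariant smooth map of $G$-manifolds. If $e^K=0$ in $H^\bullet_N(W^g)$, then $S^{K(\dim Y+1)}=0$ on $\HC^\bullet(\cc(Y)\rtimes G)_{[g]}$.
\end{prop}

\begin{proof}
Let $L$ be the continuous dual of $\CC(\cc(Y),g)$, and let $\mathcal H^q$ be its $b$-cohomology. This is the Hochschild cohomology of $\cc(Y)$ with coefficients in the distributions, regarded as a bimodule supported on the graph of $g$. Connes' Koszul resolution of the diagonal \cite{C1,BN} has length $\dim Y$, so $\mathcal H^q=0$ for $q>\dim Y$.

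As an Ext group over $C^\infty(Y\times Y)$, the space $\mathcal H^q$ is annihilated by the ideal of the diagonal and by the ideal of the graph. Thus it is an $N$-equivariant module over
\[ R=C^\infty(W)\big/\big(f-U_gf\ :\ f\in C^\infty(W)\big). \]
By Hadamard's lemma this ideal is generated by the finitely many elements coming from the coordinates of a closed embedding of $W$ in Euclidean space. Hence $R$ is the space of sections of a fine $N$-equivariant sheaf supported on $W^g$. The map $H^\bullet(N,\C)\to H^\bullet(N,R)$ therefore factors through $H^\bullet_N(W^g)$, and $e^K$ acts by zero on $H^\bullet(N,\mathcal H^q)$.

The truncations $L^0\oplus\dots\oplus L^{q-1}\oplus\ker(b|_{L^q})$ are stable under $b$, $B$ and $Z$. Each successive quotient maps quasi-isomorphically onto $\mathcal H^q$, and the quotient of $L$ by the truncation at $q=\dim Y$ is acyclic. Apply the exact functor $\Hom_Z(\C[Z^{\bullet+1}],-)$ dual to (F1). By (F3), $S^K$ kills the cyclic cohomology of each of the $\dim Y+1$ successive quotients. The long exact sequences give the result.
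\end{proof}

\subsection{Three lemmas}

\begin{lem}\label{torsor}
Let $\mathcal F$ be an $N$-equivariant sheaf of abelian groups on an $N$-space $Y$. Suppose that $g$ acts on some $Z$-equivariant $\mathcal F$-torsor by adding a section $s$. Then the image of $e$ under $s:\Z\to\mathcal F$ is zero in $H^2_N(Y,\mathcal F)$.
\end{lem}

\begin{proof}
The Hochschild--Serre spectral sequence for $\Gamma\subset Z$ gives an exact sequence
\[ H^1_Z(Y,\mathcal F)\to H^0_N(Y,\mathcal F)\to H^2_N(Y,\mathcal F). \]
The first map sends the torsor to $s$. For $\mathcal F=\Z$ the second sends $1$ to $\pm e$. Conclude by naturality.
\end{proof}

\begin{lem}\label{vector}
Suppose, in Lemma \ref{torsor}, that $Y$ is an $m$-manifold, that $\mathcal F$ is the sheaf of smooth sections of an equivariant complex vector bundle of rank $r$, and that $s$ vanishes nowhere. Then $e^{r(m+1)}=0$ in $H^\bullet_N(Y)$.
\end{lem}

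\begin{proof}
Consider the sequence $0\to\OO\xrightarrow{s}\mathcal F\to Q\to0$, with extension class $\delta\in H^1_N(Y,Q^*)$. By Lemma \ref{torsor}, the image $\bar e$ of $e$ in $H^2_N(Y,\OO)$ is the contraction $\langle\delta,x\rangle$ for some $x\in H^1_N(Y,Q)$. Then $\bar e^{\,r}=\pm\langle\delta^r,x^r\rangle$. Since $\delta$ has odd degree, $\delta^r$ takes its values in $\Lambda^rQ^*=0$. So $\bar e^{\,r}=0$, and Lemma \ref{bott} applies to $e^r$.
\end{proof}

We use two standard facts. First, let $F'$ be a closed invariant subset of an $N$-space $F$. Then
\begin{equation}\label{glue}
a|_{F\smallsetminus F'}=0\quad\text{and}\quad a'|_{F'}=0\quad\Longrightarrow\quad aa'=0 ,
\end{equation}
because $a$ lifts to cohomology with supports in $F'$, which is a module over $H^\bullet_N(F')$.

Second, let $F$ be a closed subanalytic set of dimension $d$. Remove the points near which it is an analytic submanifold of dimension $d$. What remains is closed, subanalytic and of smaller dimension \cite[\S7]{BM}. Iterating gives a filtration of $F$ with at most $d+1$ layers. The layers are analytic manifolds, invariant under all analytic diffeomorphisms preserving $F$.

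\begin{lem}\label{generic}
Let $N$ act analytically on an $m$-manifold $Y$, and let $F$ be a closed invariant subanalytic subset of dimension $<m$. If $a\in H^{\mathrm{ev}}_N(Y)$ vanishes on $Y\smallsetminus F$, then $a^{(2m+1)^m}=0$.
\end{lem}

\begin{proof}
Let $F^\circ$ be the top layer of $F$, and put $Y'=(Y\smallsetminus F)\cup F^\circ$. Then $F^\circ$ is a closed submanifold of $Y'$, with normal bundle $\nu$ of positive rank. By the Gysin sequence, $a|_{F^\circ}$ is a multiple of the twisted Euler class of $\nu$. Its square is thus a multiple of the top Chern class of $\nu\otimes\C$. Lemma \ref{bott} gives $(a|_{F^\circ})^{2m}=0$, so $a^{2m+1}=0$ on $Y'$ by \eqref{glue}. Repeat with $a^{2m+1}$ and $F\smallsetminus F^\circ$, at most $m$ times in all.
\end{proof}

\subsection{Nilpotence of the Euler class}

\begin{thm}\label{nil}
For each $n$ there is an integer $K(n)$ with the following property. Let $Z$ be a group of analytic diffeomorphisms of a connected $n$-manifold $W$, and let $g\in Z$ be central of infinite order. Then $e^{K(n)}=0$ in $H^\bullet_N(W^g)$.
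\end{thm}

\begin{proof}
Call $e$ \emph{bounded} on a space if a power of $e$ depending only on $n$ vanishes there. By \eqref{glue}, it suffices to show that $e$ is bounded on each layer of the analytic set $W^g$. The equivariant cohomology of a layer is a product over the orbits of its components. We may therefore take one component $Y$ and replace $Z$ by its stabilizer. By Lemma \ref{generic}, we may also discard proper invariant analytic subsets of $Y$.

Put $m=\dim Y$ and $E=TW|_Y\otimes\C$. The differential of $g$ is a $Z$-invariant analytic automorphism $\gamma$ of $E$.

\medskip
\emph{Case 1: the characteristic polynomial of $\gamma$ is not constant.} Then $\tr\,\gamma^j$ is non-constant for some $j\geq1$. Connections on $E$ form a torsor under the $\End E$-valued $1$-forms, and $g$ sends $\nabla$ to $\nabla-(\nabla\gamma)\gamma^{-1}$. Push this torsor forward along $a\mapsto\tr(\gamma^ja)$. We get a torsor under the $1$-forms on $Y$, on which $g$ acts by adding
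\[ s=-\tfrac1j\,d(\tr\,\gamma^j). \]
The zero set of $s$ is a proper analytic subset, and Lemma \ref{vector} applies on its complement.

\medskip
\emph{Case 2: the polynomial is constant, and some eigenvalue is not a root of unity.} The determinant of the corresponding generalized eigenbundle is a $Z$-equivariant line bundle. On it $g$ acts by a constant $\exp(2\pi i\theta)$, with $\theta\notin\mathbb Q$. Apply Lemma \ref{torsor} to the $\OO^*$-torsor of its non-vanishing sections. By the exponential sequence, there is $c\in H^2_N(Y,\Z)$ such that $\theta e-c$ vanishes in $H^2_N(Y,\OO)$. Lemma \ref{bott} gives
\[ (\theta e-c)^{m+1}=0\quad\text{in }H^\bullet_N(Y,\C). \]
Choose a field automorphism of $\C$ which sends $\theta$ to some $\theta'\neq\theta$. It acts on the constant sheaf and fixes the integral classes $e$ and $c$, so $(\theta'e-c)^{m+1}=0$ as well. The difference of these two commuting nilpotent classes is $(\theta-\theta')e$. Hence $e^{2m+1}=0$.

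\medskip
In the remaining cases some power $\gamma^l$ is unipotent. The map $Z/\langle g^l\rangle\to N$ has a finite kernel, which acts trivially on $Y$. It induces an isomorphism on equivariant cohomology with complex coefficients, and sends $e$ to $l$ times the Euler class of $g^l$. So we may replace $g$ by $g^l$ and assume that $\gamma$ is unipotent.

\medskip
\emph{Case 3: $\gamma$ is unipotent and not identically $1$.} Outside a proper analytic subset, $E_1=\ker(\gamma-1)$ and $E_2=\ker(\gamma-1)^2$ are subbundles, with $E_1\neq E_2$. The element $g$ acts trivially on $E_1$ and on $E_2/E_1$. The splittings of $E_2\to E_2/E_1$ form a torsor under $\Hom(E_2/E_1,E_1)$, on which $g$ acts by adding the nowhere vanishing section $\gamma-1$. Lemma \ref{vector} applies with $r\leq n^2$.

\medskip
\emph{Case 4: $\gamma=1$.} Since $g\neq\mathrm{id}$ is analytic and $W$ is connected, there is a least $k\geq2$ such that the $k$-jet of $g$ is non-trivial at some point of $Y$. We have no bound on $k$, so we cannot apply Lemma \ref{vector} to a jet bundle.

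In a chart, for $y\in Y$,
\[ g(y+\xi)=y+\xi+v_y(\xi)+O(|\xi|^{k+1}), \]
with $v_y$ homogeneous of degree $k$. This defines a non-zero, $Z$-invariant, analytic vertical vector field $v$ on the total space $T$ of $TW|_Y$. The group $N$ acts on $T$, and $H^\bullet_N(T)=H^\bullet_N(Y)$. By Lemma \ref{generic}, it suffices to show that $e$ is bounded on $T'=\{v\neq0\}$.

Let $\widehat\OO$ be the sheaf on $T$ which in each chart is $U\mapsto C^\infty(U)[[t]]$, a change of chart $\varphi$ acting by the formal substitution
\[ (y,\xi)\mapsto\Big(\varphi(y),\ \frac{\varphi(y+t\xi)-\varphi(y)}{t}\Big). \]
This is the sheaf of formal functions on the deformation to the normal cone. The group $Z$ acts on it $\C[[t]]$-linearly, by the same rule. For $g$ the substitution is $\xi\mapsto\xi+t^{k-1}v_y(\xi)+O(t^k)$. Taking the $t$-adic logarithm, we get
\[ U_g=\exp(t^{k-1}w), \]
where $w$ is a $Z$-invariant formal series of vector fields with $w\equiv-v \pmod t$.

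Near a point of $T'$, choose coordinates on a box in which $-v=\partial/\partial x_1$. Correct them order by order in $t$, integrating along $x_1$, to obtain formal coordinates with $wx_1=1$ and $wx_i=0$ for $i>1$. Let $\K^\bullet$ be the complex of forms on $T'$, with coefficients in $\widehat\OO$ and relative to $\C[[t]]$, which are annihilated by $\iota_w$ and by the Lie derivative $L_w$. Locally it is the de Rham complex in the variables $x_i$, $i>1$. Hence it resolves $\C[[t]]$ and has length less than $2n$. On it $g$ acts as $\exp(t^{k-1}L_w)=1$, so it is $N$-equivariant.

The local solutions $\phi$ of $w\phi=1$ form a $Z$-equivariant $\K^0$-torsor, and $U_g\phi=\phi+t^{k-1}$. By Lemma \ref{torsor}, $t^{k-1}e$ vanishes in $H^2_N(T',\K^0)$. By Lemma \ref{bott},
\[ t^{2n(k-1)}\,e^{2n}=0\quad\text{in }H^\bullet_N(T',\C[[t]]). \]
Extracting the coefficient of $t^{2n(k-1)}$ is an equivariant map of sheaves $\C[[t]]\to\C$. Therefore $e^{2n}=0$ on $T'$, whatever $k$ is.
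\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{nil} and Proposition \ref{reduce}, one power of $S$ kills all the infinite order components of $\HC^\bullet(\cc(Y)\rtimes G)$. This gives the first assertion. Formula \eqref{full} follows by taking $Y=X$ and applying Theorem \ref{A} and Lemma \ref{sum}.
\end{proof}

\section{Smooth actions}\label{ssmooth}

\subsection{A counterexample}
Let $G$ be the Heisenberg group of infinite rank. It is generated by $z,a_1,a_2,\dots$, where $[a_{2i-1},a_{2i}]=z$ and all other pairs of generators commute. It is torsion-free, and it is the union of the subgroups $G_0=\langle z\rangle$ and $G_k=G_{k-1}\rtimes\langle a_k\rangle$. For $g=z$ we have $N=\bigoplus\Z$, and $e$ is, up to sign, the standard symplectic form. Its restriction to $\Z^{2k}$ shows that $e^k\neq0$ for every $k$.

\begin{lem}
The group $G$ has a faithful smooth action on $\R^2$ which is trivial on the lower half-plane.
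\end{lem}

\begin{proof}
Let $P_k=\{y\geq1/k\}$. We first find a diffeomorphism $b_k$, supported in $P_{k+1}$, such that the sets $b_k^j(P_k)$, $j\in\Z$, are disjoint and locally finite, and miss the disc $D_k$ of radius $k$ when $j\neq0$.

After an affine change, $P_{k+1}=\{y\geq0\}$ and $P_k=\{y\geq1\}$. Let $\phi$ be the map $(x,y)\mapsto(x,y\sqrt{1+x^2})$ followed by $(x,y)\mapsto(x/(2\sqrt{1+y^2}),y)$. It is a diffeomorphism which preserves $P_{k+1}$ and sends $P_k$ into $\{|x|<1/2,\ y\geq1\}$. Take for $\phi b_k\phi^{-1}$ the shear $(x,y)\mapsto(x+\lambda\chi(y),y)$, where $\chi=0$ for $y\leq0$, $\chi=1$ for $y\geq1$, and $\lambda$ is large.

Let $\rho_0(z)$ be a diffeomorphism of infinite order supported in $P_1$. Suppose that $\rho_{k-1}$ is a faithful action of $G_{k-1}$ supported in $P_k$. Set $\rho_k(a_k)=b_k$. For $h\in G_{k-1}$, set
\[ \rho_k(h)=b_k^j\,\rho_{k-1}(a_k^{-j}ha_k^j)\,b_k^{-j}\quad\text{on }b_k^j(P_k), \]
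and let $\rho_k(h)$ be the identity elsewhere. This is a smooth faithful action of $G_k$ supported in $P_{k+1}$. Moreover $\rho_k(h)=\rho_{k-1}(h)$ on $P_k\cup D_k$. So each sequence $\rho_k(h)$ is eventually constant on every compact set, and the limit is a smooth action of $G$. It is faithful, because on $P_{k+1}$ its restriction to $G_k$ is $\rho_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}\textup{(a)}]
Give $\R^2$ the foliation with one leaf, and let $U$ be the lower half-plane. Over $U$, the extension \eqref{ext} is the ordinary symbol extension tensored with $\C G$, and $\Tr_{[z]}=\Tr\otimes\delta_z$, where $\delta_z$ is the coefficient of $z$. Excision commutes with external products \cite{N2}, so $\partial[\Tr_{[z]}]$ restricts to $\partial[\Tr]\times[\delta_z]$.

The boundary map $K^1(S^*U)\to K^0(T^*U)=\Z$ is onto, since the Bott class restricts to zero on the zero section. So there is a symbol of index $1$ over $U$. Contracting with its Chern character gives $[\delta_z]\in\HP^0(\C G)$. By (F3), $S^k\delta_z=\pm e^k\neq0$ for all $k$. Hence $\partial[\Tr_{[z]}]\neq0$, whereas the right side of \eqref{full} has no component at $z$.
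\end{proof}

\subsection{The Fredholm index}
The $\ell^1$-Bass conjecture for $G$ says the following: if $p$ is an idempotent matrix over $\ell^1(G)$ and $g$ has infinite order, then $\sum_{h\in[g]}(\tr\,p)(h)=0$.

\begin{proof}[Proof of Theorem \ref{Cthm}\textup{(b)}]
Lift $\sigma$ to an invertible matrix over $\Sigma\rtimes G$, and let $x\in K_0(I\rtimes G)$ be its index. Then $\mathrm{index}\,P=\Tr(x)=\sum_{[g]}\Tr_{[g]}(x)$ is a finite sum, and $\Tr_{[g]}(x)=\langle\partial[\Tr_{[g]}],\ch\,\sigma\rangle$ by \cite{N2}. Theorem \ref{A} evaluates the terms of finite order. In the analytic case Theorem \ref{B} kills the others.

In the smooth case, let $\mathcal L^1$ be the trace class on $L^2(M)$, and consider the homomorphism
\[ I\rtimes G\to\mathcal L^1\,\widehat\otimes\,\ell^1(G),\qquad QU_h\mapsto QU_h\otimes h . \]
The trace $\Tr_{[g]}$ factors through a continuous trace on this Banach algebra. The matrix algebras over $\ell^1(G)$ form a dense union of closed subalgebras. By holomorphic functional calculus, the image of $x$ is a difference of idempotent matrices over $\ell^1(G)$. The conjecture now gives $\Tr_{[g]}(x)=0$ for $g$ of infinite order.
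\end{proof}

\section{The transverse index theorem of Connes and Moscovici}\label{sCM}

Let $M\to W$ be the bundle of metrics, foliated by its fibres. We need only the following facts from \cite{CM1} and \cite[\S8]{PR}; they do not depend on freeness. The operator $F$ is a Heisenberg operator of order zero on an equivariant hermitian bundle $E$. The symbol $p$ of $(1+F)/2$ is a $G$-invariant idempotent with range $E_+$. The pair $(H,F)$, with $H=L^2(M,E)$, is a finitely summable Fredholm module. Its Chern--Connes character is the boundary of the operator trace for the associated Toeplitz extension.

\begin{proof}[Proof of Theorem \ref{D}]
The equivariant homomorphism $f\mapsto(\pi^*f)\,p$ defines an index extension over $Y=M$. The representation on $H$ maps its crossed product by $G$ to the Toeplitz extension, and pulls the operator trace back to $\Tr=\sum\Tr_{[g]}$. By naturality of excision, $\ch(H,F)=\partial[\Tr]$. The representation need not be injective for this.

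Let $g$ have finite order and let $u\in K^1_\Gamma(M_\B)$. The index of $u$ for this extension is the Heisenberg index of the symbol $\pi^*u\otimes p+1\otimes(1-p)$, whose class is $\pi^*u\cdot[(E_+)_\B]$. By Proposition \ref{family} and the projection formula, \eqref{test} holds with
\[ \beta=\pi_!\big(\Td_g(M)\cup\ch_g(E_+)\big). \]
Proposition \ref{compare} identifies $\Phi_g(\beta)$ with the $[g]$-component of $\ch(H,F)$.

If the action on $W$ is analytic, apply Theorem \ref{nil} and Proposition \ref{reduce} to $M\to W$. If instead no element of infinite order fixes a point of $M$, apply Proposition \ref{reduce} to the identity of $M$, with $K=1$. In both cases Lemma \ref{sum} gives the formula.
\end{proof}

The proof applies to any such module with an invariant symbol, and in particular to the variants in which $M$ is first multiplied by a circle to adjust the parity.

\end{document}
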